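# A Jordan curve proof of the Chebyshev criterion for Abel equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Tian and Zhao proved that $x'=A(t)x^3+B(t)x^2$ has at most two non-zero limit cycles, counted with multiplicity, when $A$ and $B$ lie in a three-dimensional extended Chebyshev space, and that this bound is sharp. We give a short, self-contained proof. Two non-zero closed solutions together trace a simple closed plane curve. By Green's formula, their characteristic exponents are weighted areas of its interior, taken with opposite signs. Hence there cannot be three such solutions. The argument needs only continuous coefficients.

## 1. Introduction

Let $A,B$ be continuous real functions on $[0,T]$, and consider
$$x'=A(t)x^3+B(t)x^2. \tag{1}$$
The return map $P\colon x(0)\mapsto x(T)$ is analytic on an open interval containing $0$. A solution is *closed* if $x(T)=x(0)$, and a *limit cycle* is an isolated closed solution. The *multiplicity* of a closed solution is the order of $x(0)$ as a zero of $P(\xi)-\xi$. Its *exponent* is $\kappa=\log P'(x(0))$. The multiplicity is one exactly when $\kappa\ne0$.

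Three functions of class $C^2$ form an *extended Chebyshev system* (ET-system) on an interval if every non-trivial linear combination of them has at most two zeros there, counted with multiplicity.

**Theorem 1** (Huang, Tian and Zhao [6, Theorem 1]). *Let $f_0,f_1,f_2$ be continuous on $[0,T]$ and form an ET-system on $[0,T)$, with $f_0>0$ on $[0,T]$. If $A,B\in\operatorname{span}\{f_0,f_1,f_2\}$, then (1) has at most two non-zero limit cycles, counted with multiplicity. For every such system the bound is attained.*

### Previous work

Lins Neto [7] showed that the number of limit cycles of (1) is unbounded when $A$ and $B$ are unrestricted. Álvarez, Gasull and Giacomini [1] proved that if some combination $\lambda A+\mu B\not\equiv0$ does not change sign, then there is at most one non-zero closed solution, and it has multiplicity one.

Partial results for linear trigonometric and for quadratic coefficients were obtained in [2, 3, 4]. Yu, Huang and Liu [9], developing an idea of Yu, Chen and Liu [8], settled the case $\{1,\sin t,\cos t\}$, which was Problem 6 in Gasull's list [5].

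The only proof of Theorem 1 that I know is the one in [6], which extends the method of [9]. It has four stages:

1. A dichotomy and the criterion of [1] reduce the problem to the case $AB'-A'B\neq0$.
2. An analysis in four cases gives the sign of $P''$ at a multiple limit cycle.
3. The Lyapunov constants of $x=0$, a study of the parameter space, and continuation of limit cycles in rotated families give the bound four.
4. A comparison argument in four further cases lowers the bound to two.

### What is new

We replace these stages by a direct argument about a single equation. It uses only the following hypothesis.

> **(Z)** For every $(\lambda,\mu)\ne(0,0)$, the function $\lambda A+\mu B$ has at most two zeros in $(0,T)$, and if it has two, it changes sign at both.

**Theorem 2.** *Let $A,B$ be continuous on $[0,T]$ and satisfy (Z). Then:*

*(a) the exponents of any two distinct non-zero closed solutions of (1) are non-zero and have opposite signs;*

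*(b) every non-zero closed solution has multiplicity at most two.*

*Consequently (1) has at most two non-zero closed solutions, counted with multiplicity.*

The last sentence follows at once from (a) and (b). Three numbers cannot have pairwise opposite signs, so there are at most two non-zero closed solutions. If there are two, both have multiplicity one by (a). If there is one, (b) applies.

The main new step is to prove (a) directly for an arbitrary pair of solutions. They need not be adjacent or lie on the same side of $x=0$, and the same argument gives (b). As a by-product, the upper bound needs neither differentiability of the coefficients nor a positive function $f_0$ (Corollary 5).

Two ingredients have antecedents. The computation in Lemma 4 is a short proof of the criterion of [1], with a weight corresponding to the Dulac function used there. The difference is that we apply it on subarcs of the period, in order to exclude self-intersections. Also, $P''$ is written as a line integral in [9, 6], and the sign analysis there amounts to the case $y=z$ of Lemma 4.

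We use no result of these papers. Besides basic facts on differential equations, we need only Green's formula and the exactness of closed 1-forms on convex sets.

## 2. Proof of Theorem 2

Extend $A$ and $B$ from $[0,T)$ to $T$-periodic functions, possibly with jumps at the multiples of $T$. Closed solutions then extend to continuous, piecewise $C^1$, periodic solutions.

**Lemma 3.** *Assume (Z), and let $0\le t_1<t_2<T$. Then on one of the intervals $I=[t_1,t_2]$ and $I=[t_2,t_1+T]$, some combination $C=\lambda A+\mu B$ is positive except at finitely many points.*

*Proof.* Choose $(\lambda,\mu)\neq(0,0)$ with $C(t_2)=0$. If $C$ has no zero in $(t_1,t_2)$, take $I=[t_1,t_2]$.

Otherwise $C(r)=0$ for some $r\in(t_1,t_2)$. By (Z), $r$ and $t_2$ are the only zeros of $C$ in $(0,T)$, and $C$ changes sign at both. So $C$ has the same sign on $(0,r)$ as on $(t_2,T)$, and we take $I=[t_2,t_1+T]$.

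In either case, replace $C$ by $-C$ if necessary. ∎

### The curve of a pair of solutions

A non-zero solution of (1) never vanishes. The substitution $y=-1/x$ turns (1) into
$$y'=B-\frac{A}{y}, \tag{2}$$
and preserves closedness, multiplicities and exponents. Let $Q$ be the return map of (2). The derivative of a solution with respect to its initial value $\eta$ is
$$\frac{\partial y}{\partial\eta}(t)=\exp\int_0^t\frac{A}{y^2}\,ds .$$
Therefore
$$\log Q'(\eta)=\int_0^T\frac{A}{y^2}\,dt,\qquad
\frac{Q''(\eta)}{Q'(\eta)}=-2\int_0^T\frac{A}{y^3}\,\frac{\partial y}{\partial\eta}\,dt . \tag{3}$$

Let $y,z$ be closed solutions of (2) such that
$$\text{either}\quad y\ne z,\qquad\text{or}\quad y=z\ \text{ and }\ \kappa(y)=0 .$$
We treat the two cases together. Put
$$\delta=z(0)-y(0),\qquad w(t)=\exp\int_0^t\frac{A}{yz}\,ds>0 .$$
Since $(z-y)'=A(z-y)/(yz)$, we have
$$z=y+\delta w. \tag{4}$$
Moreover $w(T)=w(0)=1$. This follows from (4) if $\delta\neq0$, and from $\kappa(y)=0$ if $\delta=0$. Thus
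$$\gamma(t)=\bigl(y(t),w(t)\bigr),\qquad 0\le t\le T,$$
is a closed curve, which we also extend periodically. By the definition of $w$ and by (2),
$$A=yz\,\frac{w'}{w},\qquad B=y'+z\,\frac{w'}{w}. \tag{5}$$

In line and area integrals, $(y,w)$ will denote the coordinates of the plane, and $z$ the linear function $y+\delta w$.

**Lemma 4.** *The closed curve $\gamma$ is simple.*

*Proof.* Suppose that $\gamma(t_1)=\gamma(t_2)$ with $0\le t_1<t_2<T$. Take $I$ and $C=\lambda A+\mu B$ from Lemma 3. Each of $y,w,z$ takes equal values at the two ends of $I$. Put $\ell(u)=\lambda u+\mu$.

We first show that $\ell(y)$ and $\ell(z)$ do not vanish on $I$. For $u=y$ or $u=z$, equation (2) gives
$$\frac{d}{dt}\,\ell(u)=\frac{B\,\ell(u)-C}{u}.$$
Hence, with $E(t)=\exp\bigl(-\int_0^t B/u\,ds\bigr)$,
$$\frac{d}{dt}\bigl(E\,\ell(u)\bigr)=-\frac{EC}{u}.$$
So $E\,\ell(u)$ is strictly monotone on $I$. Its two end values are distinct, and they are positive multiples of the same number $\ell(u(t_1))$. They are therefore non-zero and of the same sign, and $\ell(u)$ has no zero on $I$.

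It follows that the loop $\gamma|_I$ lies in an open convex set $U$ on which the affine functions $\ell(y)$ and $\ell(z)$ do not vanish. Consider on $U$ the 1-form
$$\omega=\frac{\mu w}{\ell(y)\,\ell(z)}\,dy+\frac{z}{\ell(z)}\,dw .$$
It is closed, because $\ell(z)=\ell(y)+\lambda\delta w$ gives
$$\frac{\partial}{\partial w}\,\frac{\mu w}{\ell(y)\,\ell(z)}=\frac{\mu}{\ell(z)^2}=\frac{\partial}{\partial y}\,\frac{z}{\ell(z)} .$$
Since $U$ is convex, $\omega$ is exact. By (5), $C=\mu y'+\ell(y)\,z\,w'/w$. Therefore
$$0=\oint_{\gamma|_I}\omega=\int_I\frac{C\,w}{\ell(y)\,\ell(z)}\,dt .$$
The last integrand is non-zero and of constant sign except at finitely many points. This is a contradiction. ∎

### The exponents as areas

Let $\Omega$ be the interior of the Jordan curve $\gamma$, and let $\sigma=\pm1$ be its orientation. The linear functions $y$ and $z$ are non-zero and of constant sign on $\gamma$. The same then holds on the convex hull of $\gamma$, which contains $\overline\Omega$. Green's formula gives
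$$\oint_\gamma\frac{dw}{y}=-\sigma\iint_\Omega\frac{dy\,dw}{y^2},\qquad
\oint_\gamma\frac{dw}{z}=-\sigma\iint_\Omega\frac{dy\,dw}{z^2}. \tag{6}$$
*These two numbers are non-zero and have the same sign.*

(Only the most elementary case of Green's formula is needed. The function $w'=Aw/(yz)$ has at most two zeros in $(0,T)$, so it changes sign exactly twice around the circle $\mathbb R/T\mathbb Z$. Thus $\Omega$ is the region between two continuous graphs over an interval of the $w$-axis.)

*Proof of (a).* Let $y\neq z$, so that $\delta\ne0$. By (3), (5) and (4), and since $\oint_\gamma dw/w=0$,
$$\kappa(y)=\oint_\gamma\frac{z}{y}\,\frac{dw}{w}=\delta\oint_\gamma\frac{dw}{y},\qquad
\kappa(z)=\oint_\gamma\frac{y}{z}\,\frac{dw}{w}=-\delta\oint_\gamma\frac{dw}{z}.$$
By (6), $\kappa(y)\,\kappa(z)<0$.

*Proof of (b).* Let $y$ be a closed solution of multiplicity greater than one, and take $z=y$. Then $Q'(y(0))=1$, $\partial y/\partial\eta=w$ and $w'=Aw/y^2$. By (3) and (6),
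$$Q''(y(0))=-2\oint_\gamma\frac{dw}{y}\neq0 .$$
So the multiplicity is exactly two. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

### The upper bound

Suppose first that $A$ and $B$ are linearly independent. Every non-trivial combination of them has at most two zeros in $(0,T)$, counted with multiplicity. If it has two distinct zeros, both are simple, so it changes sign at both. Thus (Z) holds, and Theorem 2 applies.

If $A$ and $B$ are linearly dependent, then (1) has the form $x'=f(t)p(x)$, where $p(x)=ax^3+bx^2$ and $(a,b)\ne(0,0)$. Put $m=\int_0^Tf\,dt$. A solution on $[0,T]$ is either a constant root of $p$, or it avoids the roots of $p$ and satisfies
$$\int_{x(0)}^{x(T)}\frac{du}{p(u)}=m .$$
If $m=0$, all solutions on $[0,T]$ are closed, so there is no limit cycle. If $m\neq0$, the only possible non-zero closed solution is $x\equiv-b/a$, with $ab\ne0$. Its exponent is $mb^2/a\neq0$, so it has multiplicity one.

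### Sharpness

As in [1, 6], we bifurcate two cycles from $x=0$. The required non-degeneracy follows from Lemma 3.

Normalize $f_0$ so that $\int_0^Tf_0\,dt=1$. Let $A,B_0$ be a basis of the two-dimensional space of functions in $\operatorname{span}\{f_0,f_1,f_2\}$ with integral zero. This pair satisfies (Z). Put
$$\alpha(t)=\int_0^tA\,ds,\qquad \beta(t)=\int_0^tB_0\,ds .$$
The closed curve $(\alpha,\beta)$ is simple. Indeed, suppose it took the same value at times $0\le t_1<t_2<T$. Then every combination of $A$ and $B_0$ would have integral zero over both $[t_1,t_2]$ and $[t_2,t_1+T]$, contrary to Lemma 3. Hence
$$K=\int_0^TA\beta\,dt=\oint\beta\,d\alpha$$
is, up to sign, the enclosed area. In particular $K\neq0$.

Take $B=B_0-K\varepsilon^2f_0$ with $\varepsilon>0$ small. For $|\xi|\le2\varepsilon$, the solution of (1) with $x(0)=\xi$ exists on $[0,T]$ and is $O(\varepsilon)$. Integrating (1) gives first $x=\xi+O(\varepsilon^2)$, and then
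$$x(t)=\xi+\xi^2\beta(t)+O(\varepsilon^3),$$
uniformly in $t$ and $\xi$. Therefore
$$D(\xi):=\int_0^T(Ax+B)\,dt=K(\xi^2-\varepsilon^2)+O(\varepsilon^3).$$
For small $\varepsilon$, the continuous function $D$ changes sign in each of $(-2\varepsilon,0)$ and $(0,2\varepsilon)$. For $\xi\ne0$ we have $D(\xi)=1/\xi-1/P(\xi)$, so (1) has two non-zero closed solutions.

The functions $A,B$ are linearly independent, because $A,B_0,f_0$ are. By Theorem 2(a), both solutions have non-zero exponent, so both are limit cycles. ∎

## 4. Continuous Chebyshev systems

The upper bound also holds for ordinary Chebyshev systems on the open interval.

**Corollary 5.** *Let $V\subset C[0,T]$ be a three-dimensional space whose non-zero elements have at most two distinct zeros in $(0,T)$. If $A,B\in V$, then (1) has at most two non-zero limit cycles, counted with multiplicity.*

*Proof.* The linearly dependent case was treated in Section 3. In the independent case it suffices to check (Z).

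Suppose that $C\in V\setminus\{0\}$ has two distinct zeros $r,s\in(0,T)$ and does not change sign at $r$. We may assume that $C>0$ on a punctured neighbourhood of $r$. Evaluation at three distinct points of $(0,T)$ is an injective, hence bijective, linear map $V\to\mathbb R^3$. So some $g\in V$ has $g(r)=1$ and $g(s)=0$. For small $\varepsilon>0$, the non-zero function $C-\varepsilon g$ vanishes at $s$ and at two points near $r$, a contradiction. ∎

Corollary 5 applies directly to $\{1,\sin t,\cos t\}$ on $[0,2\pi]$ and to $\{1,t,t^2\}$ on $[0,1]$. By Descartes' rule of signs, it also applies to $\{t^{m_0},t^{m_1},t^{m_2}\}$ on $[0,1]$ for $0\le m_0<m_1<m_2$, with no change of the time variable. Counting $x=0$, this gives the bound of three limit cycles in all three applications of [6].
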